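\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb,mathrsfs}
\numberwithin{equation}{subsection}
\newtheorem{Thm}{Theorem}[subsection]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\newtheorem{Cor}[Thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Rem}[Thm]{Remark}
\newcommand{\Z}{\mathbb Z}\newcommand{\Q}{\mathbb Q}\newcommand{\C}{\mathbb C}
\newcommand{\bk}{\mathbf k}\newcommand{\one}{\mathbf 1}
\newcommand{\bD}{\mathbb D}\newcommand{\bS}{\mathbb S}
\newcommand{\cC}{\mathcal C}\newcommand{\cR}{\mathcal R}\newcommand{\cF}{\mathcal F}
\newcommand{\cW}{\mathcal W}\newcommand{\cP}{\mathcal P}\newcommand{\cQ}{\mathcal Q}
\newcommand{\cO}{\mathcal O}\newcommand{\cE}{\mathcal E}\newcommand{\cA}{\mathcal A}
\newcommand{\sD}{\mathscr D}\newcommand{\fd}{\mathfrak d}
\newcommand{\gL}{\Lambda}\newcommand{\gb}{\beta}\newcommand{\ot}{\otimes}
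\newcommand{\wh}{\widehat}\newcommand{\hd}{\mathbin{\nabla}}
\DeclareMathOperator{\Hom}{Hom}\DeclareMathOperator{\Ext}{Ext}

\title[Schur--Weyl duality for arbitrary duality data]{Equivalence criteria for the generalized quantum affine Schur--Weyl duality functor of an arbitrary duality datum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{generalized quantum affine Schur--Weyl duality, quantum affine algebra, quiver Hecke algebra, real simple module}
\subjclass[2020]{17B37, 18M05, 13F60}

\begin{document}

\begin{abstract}
Every finite family of real simple modules over a quantum affine algebra defines a functor from modules over a quiver Hecke algebra to modules over the quantum affine algebra. For the family attached to a $Q$-datum, Fujita and Naoi showed that this functor is an equivalence onto the category $\cC_{\mathbf Q}$. For an arbitrary family, in any affine type, we give necessary and sufficient conditions for the functor to be faithful, fully faithful, an equivalence in each weight, and an equivalence onto the monoidal Serre subcategory generated by the family. In particular, it is an equivalence in each weight exactly when the Cartan matrix is of finite type and the frozen determinantial modules are sent to distinct prime modules.
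\end{abstract}

\maketitle

\section{Introduction}

The \textit{quiver Hecke algebras} of Khovanov--Lauda \cite{KL} and Rouquier \cite{R} categorify halves of quantum groups. Kang--Kashiwara--Kim \cite{KKK} related them to the category $\cC$ of finite-dimensional integrable modules over a quantum affine algebra $U_q'(\mathfrak g)$. In the form given in \cite{PBW}, their construction starts from a \textit{duality datum}, that is, a finite family $\bD=\{L_i\}_{i\in J}$ of real simple modules in $\cC$. The poles of the $R$-matrices between the $L_i$ determine a symmetric generalized Cartan matrix $\mathsf C$, and hence quiver Hecke algebras $R(\gb)$. The outcome is the \textit{generalized quantum affine Schur--Weyl duality functor}
\[ \cF=\bigoplus_\gb\cF_\gb\colon\ \cR=\bigoplus_\gb\cR_\gb\longrightarrow\cC, \]
where $\cR_\gb$ is the category of finite-dimensional modules over the completion of $R(\gb)$. The functor $\cF_\gb$ takes values in the Serre subcategory $\cC_{\bD,\gb}$ generated by the products $L_{i_1}\ot\cdots\ot L_{i_n}$ with $\alpha_{i_1}+\cdots+\alpha_{i_n}=\gb$. We write $\cC_\bD$ for the Serre subcategory generated by all the $\cC_{\bD,\gb}$.

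A $Q$-datum $\mathbf Q$ gives a duality datum consisting of fundamental modules, for which $\cC_\bD$ is the category $\cC_{\mathbf Q}$ of Hernandez--Leclerc \cite{HL} or its analog in other types. For these data $\cF\colon\cR\to\cC_\bD$ is an equivalence. This is due to Fujita \cite{F1,F2} in untwisted $ADE$ types and to Naoi \cite{N} in general. Kashiwara--Kim--Oh--Park \cite{PBW} then introduced the larger class of \textit{strong} duality data. For those they proved that $\cF$ is faithful, preserves simple modules, and identifies the Grothendieck rings of $\cR$ and $\cC_\bD$.

In this paper we determine all the duality data for which Naoi's theorem holds. When $\mathsf C$ is of finite type, let $C_i$ ($i\in J$) be the frozen determinantial modules in $\cR$, and put $Z_i=\cF(C_i)$. Theorem \ref{Thm} says that, with no assumption on $\mathfrak g$ or $\bD$,
\begin{itemize}
\item $\cF$ is faithful if and only if $\mathsf C$ is of finite type and all the $Z_i$ are nonzero;
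\item $\cF$ is fully faithful if and only if, moreover, the $\ell$-highest weights of the $Z_i$ are linearly independent;
\item every $\cF_\gb\colon\cR_\gb\to\cC_{\bD,\gb}$ is an equivalence if and only if $\mathsf C$ is of finite type and the $Z_i$ are pairwise nonisomorphic prime modules;
\item $\cF\colon\cR\to\cC_\bD$ is an equivalence if and only if, moreover, $\cC_\bD$ is closed under tensor factors.
\end{itemize}
The last requirement amounts to a condition on finitely many exchange relations, and it is automatic when the blocks of the $L_i$ are linearly independent. Strong data pass all four tests (Corollary \ref{Cor}), and so do data which are not strong.

The proofs in \cite{F1,N} match standard modules in $\cR$ with deformed local Weyl modules. For a general datum there is no such matching, and we argue differently. Tensoring a module on both sides with a high power of a suitable real module turns it into a direct sum of iterated self-extensions of real simple modules. These are modules over explicit power series rings, on which $\cF$ can be computed. It then remains to cancel the extra tensor factors, which we do by first trading them for frozen ones. The theorem of Fujita and Naoi is used in the proof, in untwisted $ADE$ types only, to place $\cR$ inside a rigid category.

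The auxiliary results on real modules in Section \ref{S:real} build on several earlier ideas. The invariants of $R$-matrices come from \cite{KKKO15,KKKO18,KKOP20}. Laurent expansions of simple modules were studied by Kashiwara--Kim \cite{KK}, and irreducibility of cluster variables by Geiss--Leclerc--Schr\"oer \cite{GLS}. Our construction of clusters imitates Bongartz completion; compare \cite{CGY}, and see \cite{Sa} for a monoidal version of cluster-tilting theory. Chari--Moura--Young \cite{CMY} studied self-extensions through the top weight space and proposed their relation with primality. Using frozen modules as substitutes for duals is the idea behind the localizations of \cite{Loc}.

Section \ref{S:qaa} collects facts on quantum affine algebras, and Section \ref{S:real} studies real simple modules. Section \ref{S:qha} reviews quiver Hecke algebras and the functor. Faithful functors are treated in Section \ref{S:faithful}. In Subsection \ref{SS:main} we state a key proposition and deduce the main theorem from it, and in Subsection \ref{SS:proof} we prove that proposition.

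\medskip\noindent\textbf{Convention.} The base field $\bk$ is the algebraic closure of $\C(q)$ in $\bigcup_m\C(\!(q^{1/m})\!)$. Grothendieck rings $K(-)$ have complex coefficients. We write $\one$ for the trivial module and $M^n$ for $M^{\ot n}$. Given modules $P_1,\dots,P_r$ and $a\in\Z_{\ge0}^r$, we put $P^a=P_1^{a_1}\ot\cdots\ot P_r^{a_r}$ and $|a|=\sum a_j$.

\section{Quantum affine algebras}\label{S:qaa}

\subsection{Finite-dimensional representations}

We follow the conventions of \cite[Section 3]{N}. The $\ell$-weight lattice $\cP$ has a basis indexed by the fundamental modules. A simple module $M$ is determined by its $\ell$-highest weight $\pi(M)\in\cP$, whose coordinates we denote by $\pi(M)_t$. For simple $M$ and $N$, the simple module of $\ell$-highest weight $\pi(M)+\pi(N)$ occurs exactly once in $M\ot N$. The ring $K(\cC)$ is the polynomial ring in the classes of the fundamental modules \cite{FR,H}. A simple module $M$ is \textit{real} if $M\ot M$ is simple. It is \textit{prime} if $M\not\cong\one$ and $M$ is not a tensor product of two nontrivial modules.

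Let $\sD$ be the right dual, so that
\[ \Hom(M\ot X,Y)\cong\Hom(X,\sD M\ot Y),\qquad \Hom(X,Y\ot M)\cong\Hom(X\ot\sD M,Y). \]
The same holds for $\Ext^1$. The functor $\sD$ reverses both arrows and tensor products, and we use it to obtain mirror images of statements.

At level zero, the Drinfeld presentation (see \cite{Da}) admits an anti-involution exchanging $x^+_{i,m}$ with $x^-_{i,m}$ and fixing the commutative subalgebra $U_q(0)$. The resulting duality fixes every simple module. Hence
\begin{equation}\label{eq:sym}
\Ext^1(S,T)\ne0\iff\Ext^1(T,S)\ne0\qquad\text{for simple $S,T$.}
\end{equation}
We also need the following fact and its mirror image \cite{KKKO15}. If $M$ is simple and $f\colon X\ot M\to X'$ and $g\colon Y\to M\ot Y'$ are nonzero, then
\begin{equation}\label{eq:nonzero}
(f\ot1)(1\ot g)\ne0 .
\end{equation}

\subsection{$R$-matrices}

Let $M_z$ be the affinization of $M$, and let $\wh M=M\ot\bk[[u]]$ be its completion at $z=e^u$. For simple $M$ and $N$, the module $M\ot N_z$ is absolutely simple over $\bk(z)$. There are $\bk[[u]]$-linear homomorphisms $\wh M\ot N\rightleftarrows N\ot\wh M$ which are nonzero at $u=0$. They are unique up to units and are called the \textit{renormalized $R$-matrices}. Their composite is $u^{\fd(M,N)}$ up to a unit. We have $\fd(M,N)=o(M,N)+o(N,M)$, where $o(M,N)$ is the order of the pole at $z=1$ of the normalized $R$-matrix on $M\ot N_z$. We say that $M$ and $N$ \textit{commute} if $\fd(M,N)=0$. The integers $\gL(M,N)$ and $\gL^\infty(M,N)$ are those defined in \cite{KKOP20}.

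\begin{Thm}[\cite{KKKO15}, {\cite[Sections 3 and 4]{KKOP20}}]\label{Thm:R}
Let $L,M,N$ be simple.
\begin{enumerate}
\item[(i)] We have $\gL(M,N)+\gL(N,M)=2\fd(M,N)$, $\gL(M,N)=\gL(N,\sD M)$ and $\gL^\infty(M,N)=\gL^\infty(N,M)$. Moreover
\[ \gL(M,N)-\gL^\infty(M,N)=2\sum_{k\ge1}(-1)^{k-1}\fd(\sD^kM,N). \]
\item[(ii)] Every composition factor $S$ of $M\ot N$ satisfies $\gL(L,S)\le\gL(L,M)+\gL(L,N)$ and $\gL(S,L)\le\gL(M,L)+\gL(N,L)$, with equalities if $M\ot N$ is simple. For $\gL^\infty$, equality always holds.
\item[(iii)] Let $L$ be real. Then $L\ot M$ has a simple head $L\hd M$, which is also the socle of $M\ot L$ and the image of any nonzero map $L\ot M\to M\ot L$. The map $M\mapsto L\hd M$ is injective. We have $\gL(L,L\hd M)=\gL(L,M)$, and all the remaining factors $S$ in a composition series of $L\ot M$ have $\gL(L,S)<\gL(L,M)$. The mirror statements hold for $M\hd L$ and $\gL(-,L)$. The module $L\ot M$ is simple if and only if $\fd(L,M)=0$. Otherwise all its composition factors have $\fd(L,S)<\fd(L,M)$.
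\item[(iv)] Suppose that the universal $R$-matrix on $L\ot X_z$ is a scalar multiple of an operator rational in $z$. Rescale that operator to be regular and nonzero at $z=1$, and let $s(S)$ be its order of vanishing on a simple subquotient $S$ of $X$. Then $\gL(L,S)+2s(S)$ and $\gL^\infty(L,S)$ are independent of $S$. If $X$ is a tensor product of simple modules $X_k$, the operator is the composite of the renormalized $R$-matrices, and the first constant is $\sum_k\gL(L,X_k)$.
\end{enumerate}
\end{Thm}

The integers $\gL(M,N)-2o(M,N)$ and $\gL^\infty(M,N)$ are read off from the scalar by which the universal $R$-matrix acts on the product of the $\ell$-highest weight vectors. That scalar is multiplicative in $\pi(M)$ and in $\pi(N)$. They therefore define bilinear forms on $\cP$, namely a skew-symmetric form $\omega$ and a symmetric form $\gL^\infty$. For commuting modules, $\gL(M,N)=\omega(\pi(M),\pi(N))$. Put
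\[ \langle\ ,\ \rangle=\tfrac12(\omega-\gL^\infty),\qquad \cQ=\{\delta\in\cP\mid\gL^\infty(-,\delta)=0\}. \]
Then $\omega(-,\delta)=2\langle-,\delta\rangle$ for $\delta\in\cQ$.

\subsection{Windows}

\begin{Def}
A \textit{window} of rank $r$ is a monoidal Serre subcategory $\cW\subseteq\cC$ whose simple objects are those with $\ell$-highest weight in $\cP_\cW=\bigoplus_{s=1}^r\Z\pi(V_s)$. Here $V_1,\dots,V_r$ are fundamental modules such that $o(V_s,V_t)=0$ and $\fd(\sD^kV_s,V_t)=\delta_{st}\delta_{k1}$ for all $s\ge t$ and $k\ge1$.
\end{Def}

By \cite[Section 6]{PBW}, any interval in the sequence of affine cuspidal modules of a $Q$-datum generates a window. In particular $\cC_{\mathbf Q}$ is a window. Products of such windows for unrelated spectral parameters are again windows, so every finite set of modules lies in a window. The ring $K(\cW)$ is the polynomial ring in the $[V_s]$. By Theorem \ref{Thm:R} (i), the matrix of $\langle\ ,\ \rangle$ on the basis $\pi(V_s)$ is unitriangular. Thus \textit{$\langle\ ,\ \rangle$ is unimodular on $\cP_\cW$}.

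\subsection{Isotypic modules}\label{SS:iso}

Let $L$ be simple, and let $\langle L\rangle$ be the category of modules all of whose composition factors are $L$. We call such modules \textit{isotypic}. By \cite[Subsection 3.4]{N}, the action of $U_q(0)$ on the top weight space of $X\in\langle L\rangle$ gives an action of
\[ \wh{\mathbf A}_L=\wh{\bigotimes}_t\ \bk[[u_{t,1},\dots,u_{t,\pi(L)_t}]]^{\mathfrak S_{\pi(L)_t}} . \]
Let $p_{t,m}\in\wh{\mathbf A}_L$ ($m\ge1$) be the $m$-th power sum in the variables $u_{t,s}$. On the top weight space of a tensor product it acts as $p_{t,m}\ot1+1\ot p_{t,m}$. On that of $\wh L$ it acts as $\pi(L)_tu^m$.

Every submodule of $X\in\langle L\rangle$ is generated by its top weight space. So $X$ is the quotient of the module induced from its top weight space by the largest submodule not meeting that space. Taking the top weight space is therefore an exact and fully faithful functor whose image is closed under subquotients. It identifies $\langle L\rangle$ with the category of finite-dimensional modules over a quotient ring $\cO_L$ of $\wh{\mathbf A}_L$.

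Let $P_1,\dots,P_r$ be mutually commuting real simple modules. Then every $P^a$ is real simple. Let $\wh P^a$ be the completed tensor product of the $\wh P_j$, with variables $u_{j,s}$ ($1\le s\le a_j$). Let $\bS_a\subseteq\bk[[u_{j,s}]]$ be the ring of series symmetric in each group of variables, and put $p_m(u_j)=\sum_su_{j,s}^m$. The top weight space of $\wh P^a$ gives a homomorphism
\begin{equation}\label{eq:kappa}
\kappa\colon\cO_{P^a}\to\bS_a,\qquad p_{t,m}\mapsto\sum_j\pi(P_j)_t\,p_m(u_j).
\end{equation}
It is surjective if the $\pi(P_j)$ are linearly independent.

\begin{Rem}\label{Rem:prod}
Sections \ref{S:qaa} and \ref{S:real} apply equally to a tensor product of finitely many quantum affine algebras. Simple modules are then external tensor products, the invariants are sums over the factors, and the proofs are unchanged.
\end{Rem}

\section{Real simple modules}\label{S:real}

\subsection{Clusters}

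Let $L$ be real simple, and let $K_L\subseteq K(\cC)$ be the span of the simple modules commuting with $L$. For $f=\sum c_M[M]\ne0$, let $\gL(L,f)$ and $\gL(f,L)$ be the maxima of $\gL(L,M)$ and $\gL(M,L)$ over those $M$ with $c_M\ne0$. Let $\fd(L,f)$ be half their sum. Then $\fd(L,M)\le\fd(L,f)$ whenever $c_M\neq0$.

\begin{Lem}\label{Lem:val}
{\rm(i)} $K_L$ is a subring graded by $\gL(L,-)$, and for any $f$ we have $[L]^nf\in K_L$ for $n\gg0$.\\
{\rm(ii)} $\gL(L,fg)=\gL(L,f)+\gL(L,g)$, and likewise for $\gL(-,L)$ and $\fd(L,-)$.\\
{\rm(iii)} If a simple module $M$ commutes with $L$ and $[L]$ divides $[M]$, then $M\cong L\ot M'$ for some $M'$.
\end{Lem}

\begin{proof}
If $M$ and $N$ commute with $L$, both inequalities in Theorem \ref{Thm:R} (ii) are equalities, because $\fd\ge0$. Together with Theorem \ref{Thm:R} (iii) this gives (i). The same theorem shows that $\gL(L,[L]f)=\gL(L,f)$. So for (ii) we may assume $f,g\in K_L$, and $K_L$ is a graded domain. In (iii), the quotient $[M]/[L]$ lies in $K_L$ by (ii), and multiplication by $[L]$ maps the basis of $K_L$ injectively into itself.
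\end{proof}

\begin{Def}
A \textit{cluster} of a window $\cW$ is a family $P_1,\dots,P_r$ of mutually commuting real simple modules in $\cW$ with the following properties. The $\pi_k=\pi(P_k)$ form a basis of $\cP_\cW$. The classes $x_k=[P_k]$ are irreducible. Every simple module in $\cW$ commuting with all the $P_k$ is a \textit{monomial} $P^a$.
\end{Def}

\begin{Prop}\label{Prop:cluster}
Every real simple module $L\in\cW$ is a monomial in some cluster of $\cW$.
\end{Prop}

\begin{proof}
Let $X_1,\dots,X_m\in\cW$ be commuting real simple modules with linearly independent $\ell$-highest weights. Choose $n$ such that every $S_k=L^n\hd X_k$ commutes with $L$. The class $[L]^n[X_k]$ is $[S_k]$ plus terms with smaller $\gL(L,-)$. Multiplying these expressions and using Lemma \ref{Lem:val}, we get
\[ S^a\cong L^{n|a|}\hd X^a . \]
Hence $L,S_1,\dots,S_m$ are commuting real simple modules. The elements $\pi(S_k)-n\pi(L)$ are linearly independent. Indeed, a relation among them gives $L^{n(|a|+|b|)}\hd X^a\cong L^{n(|a|+|b|)}\hd X^b$ for some $a\ne b$, which is impossible.

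First apply this construction successively with $V_2,\dots,V_r$ in place of $L$, starting from the family $\{V_1\}$. If $\pi(X)$ involves only $V_1,\dots,V_{s-1}$, then $V_s^n\ot X$ is an $\ell$-highest weight module by \cite[Proposition 9.4]{Kas}. Thus $\pi(V_s^n\hd X)=n\pi(V_s)+\pi(X)$, and we obtain a family as above with $m=r$. Now apply the construction with $L$. The $\ell$-highest weights of $L,S_1,\dots,S_r$ then span $\Q\ot\cP_\cW$. Let $P$ be the tensor product of these modules.

Let $M,M'\in\cW$ be simple modules commuting with $P$, and let $S$ be a composition factor of $M\ot M'$. For $Y\in\{L,S_1,\dots,S_r\}$, Lemma \ref{Lem:val} (i) and the additivity of $\gL^\infty$ give
\[ \langle\pi(Y),\pi(S)-\pi(M)-\pi(M')\rangle=0 . \]
Hence $\pi(S)=\pi(M)+\pi(M')$, and $M\ot M'$ is simple. So $K_P\cap K(\cW)$ is the algebra $\C[\Gamma_+]$ of a submonoid $\Gamma_+\subseteq\cP_\cW$. This submonoid generates $\cP_\cW$, since it contains $n\pi(P)+\pi(M)$ for any simple $M\in\cW$ and $n\gg0$.

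Suppose that the class of an element of $\Gamma_+$ factors as $fg$. Then $f,g\in\C[\Gamma_+]$ by Lemma \ref{Lem:val} (ii). Being units of $\C[\cP_\cW]$, they are scalar multiples of elements of $\Gamma_+$. Since $K(\cW)$ is factorial, $\Gamma_+$ is freely generated by its elements with irreducible class. These elements form the required cluster.
\end{proof}

It follows that a real simple module is a tensor product of prime modules in a unique way. It also follows that \textit{any family of pairwise nonisomorphic commuting real prime modules in $\cW$ extends to a cluster}. In particular the $\ell$-highest weights of such a family are linearly independent.

Fix a cluster, and identify $\cP_\cW$ with $\Z^r$ by means of the $\pi_k$. By Lemma \ref{Lem:val} (i), $K(\cW)\subseteq\C[x_1^{\pm1},\dots,x_r^{\pm1}]$, and the class of a simple module $M$ has nonnegative coefficients. Its exponents are congruent to $\pi(M)$ modulo $\cQ$ by Theorem \ref{Thm:R} (ii). By Lemma \ref{Lem:val} (ii),
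\begin{equation}\label{eq:width}
\gL(P_k,M)=\max_\gamma\omega(\pi_k,\gamma),\qquad \fd(P_k,M)=\max_{\gamma,\gamma'}\langle\pi_k,\gamma-\gamma'\rangle ,
\end{equation}
where $\gamma$ and $\gamma'$ run over the exponents of $[M]$. Define $y_k\in\cP_\cW$ by $\langle\pi_j,y_k\rangle=\delta_{jk}$, and write $[y]_+$ for the positive part of $y\in\Z^r$. We say that $f$ has a \textit{pole} along $x_k$ if $x_k$ occurs in $f$ with a negative exponent.

\begin{Prop}\label{Prop:exchange}
{\rm(i)} If $f\in K(\cW)$ has a pole along $x_k$, then two exponents of $f$ differ by a nonzero multiple of $y_k$.\\
{\rm(ii)} If $\sD P_k\in\cW$, there is a simple module $P_k'$ with $\fd(P_j,P_k')=\delta_{jk}$ such that $P_k\ot P_k'$ is a nonsplit extension with composition factors $P^{[y_k]_+}$ and $P^{[-y_k]_+}$.
\end{Prop}

\begin{proof}
Put $Q=\bigotimes_{j\ne k}P_j$ and $\cA=K(\cW)[[Q]^{-1}]$. Then $x_k$ is a prime element of $\cA$. The ring $\cA$ is spanned by the elements $[M]/[Q]^n$ with $M$ simple and commuting with $Q$. By \eqref{eq:width}, such an $M$ satisfies $[M]=x^\gamma g(x^{y_k})$, where $g$ is a polynomial of degree $\fd(P_k,M)$ with $g(0)\ne0$. Hence $\cA$ is graded by $\Z^r/\Z y_k$. If (i) failed, $\cA$ would contain a Laurent monomial with a pole along $x_k$, and $x_k$ would be a unit.

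(ii) Since $\one$ occurs in $P_k\ot\sD P_k$, the class $[\sD P_k]$ contains the term $x_k^{-1}$. So some $M$ as above has a pole along $x_k$. By (i), a nonzero multiple of $y_k$ lies in $\cQ$, and hence $y_k\in\cQ$. The $k$-th coordinate of $y_k$ is then $\langle y_k,y_k\rangle=\frac12\omega(y_k,y_k)=0$. Therefore $x_k$ divides $g(x^{y_k})$ in $\cA$, and so it divides a linear factor $c+x^{y_k}$.

The element $f=(c+x^{y_k})/x_k\in\cA$ satisfies $\fd(P_k,[Q]^nf)=1$. For $n\gg0$, expand $[Q]^nf$ in simple modules commuting with $Q$. One of them, say $M$, has a pole along $x_k$. It is not a monomial, so $\fd(P_k,M)=1$. The composition factors of $P_k\ot M$ are monomials by Theorem \ref{Thm:R} (iii), and its head and socle occur only once. Hence $x_k[M]=x^\gamma+x^{\gamma+y_k}$, where neither term involves $x_k$. Cancelling common factors by Lemma \ref{Lem:val} (iii), we obtain $P_k'$.
\end{proof}

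\subsection{Self-extensions}

\begin{Prop}\label{Prop:self}
If $P_1,\dots,P_r$ are pairwise nonisomorphic commuting real prime modules, then $\kappa\colon\cO_{P^a}\to\bS_a$ is an isomorphism.
\end{Prop}

\begin{proof}
The map $\kappa$ is a surjection onto a power series ring. So it suffices to show that every homomorphism $v\colon\cO_{P^a}\to\bk[\epsilon]$, where $\epsilon^2=0$, factors through $\kappa$. After adding members with $a_j=0$, we may assume that the $P_j$ form a cluster. Write
\[ v(p_{t,m})=\epsilon\sum_jv_{j,m}\,\pi(P_j)_t , \]
and choose $b$ such that $v_{j,m}=0$ for $m>b$. Fix $k$. We must show that $v_{k,m}=0$ for $m>a_k$. Extending the cluster to a window containing $\sD P_k$, we find a simple module $M$ with $\fd(P_j,M)=\delta_{jk}$.

Put $B=P^{(b,\dots,b)}$ and $c=a+(b,\dots,b)$. Define $\bS_c\to\bk[\epsilon]$ by $p_m(u_j)\mapsto\epsilon v_{j,m}$, and put $\Omega=\bk[[u_{j,s}]]\ot_{\bS_c}\bk[\epsilon]$. This algebra is finite free over $\bk[\epsilon]$. Let $Y\in\langle P^a\rangle$ be the module with top weight space $\Omega$, on which $\cO_{P^a}$ acts through $v$. Comparing top weight spaces gives
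\[ Y\ot B\cong\wh P^c\ot_{\bk[[u_{j,s}]]}\Omega . \]
The renormalized $R$-matrices between the $\wh P_j$ and $\wh M$ therefore give maps $\rho\colon Y\ot B\ot\wh M\to\wh M\ot Y\ot B$ and $\rho'$ in the opposite direction, with
\[ \rho'\rho=\prod_s(u-u_{k,s})=u^{a_k+b}\Big(1-\epsilon\sum_m\frac{v_{k,m}}{m}u^{-m}\Big)=:h(u). \]

Let $R\colon B\ot\wh M\to\wh M\ot B$ and $R'$ be the renormalized $R$-matrices, scaled so that $RR'=u^b$. Over $\bk(\!(u)\!)$, the modules $Y\ot\wh M$ and $\wh M\ot Y$ are isotypic, and they remain so after tensoring with $B$. Homomorphisms between isotypic modules are the same as $U_q(0)$-linear maps between their top weight spaces, and tensoring with $B$ only twists these spaces by a character. Hence
\[ \rho=(\phi\ot1)(1\ot R),\qquad \rho'=(1\ot R')(\phi'\ot1) \]
for some homomorphisms $\phi$ and $\phi'$ defined over $\bk(\!(u)\!)$. Applying \eqref{eq:nonzero} and its mirror image to the leading coefficients, we see that $\phi$ and $\phi'$ have no pole at $u=0$. Thus $h(u)=u^b\phi'\phi$ is divisible by $u^b$, which is the assertion.
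\end{proof}

\subsection{Splitting and cancellation}

Let $C$ be real simple. A module is \textit{$C$-homogeneous of degree $d$} if all its composition factors $S$ commute with $C$ and have $\gL(C,S)=d$. Put $\cE_C=\sD C\ot C$. By Theorem \ref{Thm:R}, its socle is $\one$, and every composition factor $Y$ of $\bar\cE_C=\cE_C/\one$ satisfies
\begin{equation}\label{eq:E}
\gL(C,Y)<0,\qquad \gL(A,Y)\le0\ \text{ for all simple $A$ commuting with $C$.}
\end{equation}
For an extension $\xi\colon0\to T\to X\to S\to0$, adjunction shows that $C\ot\xi$ splits if and only if the inclusion $T\to\cE_C\ot T$ extends to $X$.

\begin{Lem}\label{Lem:cancel}
On $C$-homogeneous modules of a fixed degree, the functors $C\ot-$ and $-\ot C$ are fully faithful. Every submodule of $C\ot X$ (resp.\ $X\ot C$) has the form $C\ot X'$ (resp.\ $X'\ot C$) with $X'\subseteq X$.
\end{Lem}

\begin{proof}
We have $\Hom(C\ot X,C\ot Y)=\Hom(X,\cE_C\ot Y)$, and $\Hom(X,\bar\cE_C\ot Y)=0$ by \eqref{eq:E}. This gives full faithfulness. The functor is also exact and preserves simple modules, so the statement on submodules follows by induction on the length. The other case is the mirror image.
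\end{proof}

\begin{Lem}\label{Lem:split}
{\rm(i)} Let $\xi\colon0\to T\to X\to S\to0$ be nonsplit with $S\not\cong T$ simple, and let $P$ be real simple. Then $\pi(S)-\pi(T)\in\cQ$. If $T$ commutes with $P$ and $\gL(P,S)<\gL(P,T)$, then $P\ot\xi$ splits. If $S$ commutes with $P$ and $\gL(P,S)>\gL(P,T)$, then $\xi\ot P$ splits.\\
{\rm(ii)} Let $A=P_1\ot\cdots\ot P_r$ be a product of commuting real simple modules. Suppose that the composition factors of $X$ commute with $A$, and that nonisomorphic ones are distinguished by the functions $\gL(P_j,-)$. Then $A^n\ot X\ot A^n$ is a direct sum of isotypic modules for $n\gg0$.
\end{Lem}

\begin{proof}
(i) Over $\bk(z)$, the modules $X_z$ and $\bar\cE_P\ot X_z$ have no common composition factor. By adjunction, $P\ot X_z$ has only scalar endomorphisms. The intertwiners $P\ot X_z\to X_z\ot P$ thus form a line, defined by equations over $\bk(z)$, and Theorem \ref{Thm:R} (iv) applies. Taking $P$ to be any fundamental module gives the first assertion.

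Suppose that $T$ commutes with $P$ and $\gL(P,S)<\gL(P,T)$. Then $s(S)>s(T)$, so the value of the $R$-matrix at $z=1$ is a nonzero map $P\ot X\to T\ot P$. It cannot factor through $P\ot S$, since the simple module $T\ot P$ has $\gL(P,T\ot P)>\gL(P,S)$. Hence it restricts to an isomorphism on $P\ot T$, and $P\ot\xi$ splits. The last assertion is the mirror image.

(ii) By (i), the group $\varinjlim_n\Ext^1(A^n\ot X''\ot A^n,A^n\ot X'\ot A^n)$ vanishes when $X'$ and $X''$ are nonisomorphic composition factors of $X$. By the long exact sequence, it vanishes whenever $X'$ and $X''$ are built from disjoint sets of composition factors of $X$. The assertion follows by induction on the length of $X$.
\end{proof}

In the next two lemmas, $C$ and $A$ are commuting real simple modules with no common prime factor. We regard $\cE_C$ and $\cE_A$ as submodules of $\cE_{A\ot C}\cong\cE_{C\ot A}$.

\begin{Lem}\label{Lem:coprime}
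We have $\cE_C\cap\cE_A=\one$, and every simple submodule $Y$ of $\bar\cE_C$ satisfies $\gL(A,Y)=0$.
\end{Lem}

\begin{proof}
Suppose that one of the assertions fails. Then there is a nonsplit extension $\xi\colon0\to\one\to X\to Y\to0$, with $Y$ simple and nontrivial, such that both $C\ot\xi$ and $A\ot\xi$ split. For the second assertion this uses \eqref{eq:E} and Lemma \ref{Lem:split} (i).

By \eqref{eq:sym}, there is also a nonsplit extension $Y\oplus\bk w$ of $\one$ by $Y$, with $w$ of weight zero. For each Chevalley generator, the vectors $e_iw$ and $f_iw$ have nonzero weight, so they lift uniquely from $Y$ to $X$. These lifts make $E=X\oplus\bk w$ a module. Indeed, each defining relation sends $w$ into $\one\subseteq X$. The Serre relations and the relations $[e_i,f_j]=0$ ($i\ne j$) have nonzero weight, so they kill $w$. Finally, $[e_i,f_i]w$ lies in $e_iX+f_iX$, which meets $\one$ trivially because $X$ is semisimple over the $i$-th copy of $U_q(\mathfrak{sl}_2)$. The module $E$ has socle $\one$, and $\one$ occurs in it twice.

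Let $L$ be a real simple module such that $L\ot\xi$ splits. The splitting $L\ot Y\to L\ot X$ is unique, because $\Hom(Y,\cE_L)=0$. So we obtain a well-defined self-extension $\theta_L=(L\ot E)/(L\ot Y)$ of $L$. Uniqueness also gives
\[ A\ot\theta_C\cong\theta_{A\ot C}\cong C\ot\theta_A . \]
On the top weight space of this module, $p_{t,m}$ acts as $\epsilon v_{t,m}$, for a fixed nilpotent operator $\epsilon$ and scalars $v_{t,m}$. By Proposition \ref{Prop:self}, each vector $(v_{t,m})_t$ is a linear combination of the $\ell$-highest weights of the prime factors of $C$, and also of those of $A$. These weights are linearly independent, so all the $v_{t,m}$ vanish and $\theta_C$ splits. We obtain a map $C\ot E\to C$ which is the identity on $C\ot\one$, and hence an embedding $E\to\cE_C$. This is impossible, since $\one$ occurs only once in $\cE_C$.
\end{proof}

\begin{Lem}\label{Lem:descent}
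Let $Y$ and $Z$ be $C$-homogeneous modules with $A\ot Y\cong C\ot Z$. If every composition factor of $Y$ has the form $C\ot S$, then $Y\cong C\ot X$ for some $X$. The mirror statement also holds.
\end{Lem}

\begin{proof}
We use induction on the length of $Y$. Take an exact sequence $\eta\colon0\to Y'\to Y\to Y''\to0$ with nonzero ends. By Lemma \ref{Lem:cancel}, the submodule $A\ot Y'$ corresponds to $C\ot Z'$ for some $Z'\subseteq Z$. So by induction $Y'=C\ot X'$ and $Y''=C\ot X''$, where $X'$ and $X''$ are $C$-homogeneous of the same degree $d$. The same lemma identifies $Z'$ with $A\ot X'$ and $Z/Z'$ with $A\ot X''$, in such a way that $A\ot\eta=C\ot\zeta$. Here $\zeta$ is the extension defined by $Z$.

By adjunction, regard $\eta$ as an element of $\Ext^1(X'',\cE_C\ot X')$ and $\zeta$ as an element of $\Ext^1(X'',\cE_A\ot X')$. They have the same image in $\Ext^1(X'',\cE_{C\ot A}\ot X')$. Hence $\eta$ maps to zero in $\Ext^1(X'',G\ot X')$, where
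\[ G=\cE_{C\ot A}/\cE_A=\sD A\ot\bar\cE_C\ot A . \]
By Lemma \ref{Lem:coprime}, $\bar\cE_C$ embeds in $G$. We have $\gL(C,\sD A)+\gL(C,A)=0$, so by \eqref{eq:E} all composition factors of $G\ot X'$ have $\gL(C,-)<d$. Therefore $\Hom(X'',(G/\bar\cE_C)\ot X')=0$, and $\eta$ already maps to zero in $\Ext^1(X'',\bar\cE_C\ot X')$. Thus $\eta$ comes from $\Ext^1(X'',X')$, as required.
\end{proof}

\section{Quiver Hecke algebras}\label{S:qha}

\subsection{The duality functor}\label{SS:functor}

From now on we fix a duality datum $\bD=\{L_i\}_{i\in J}$. Its Cartan matrix $\mathsf C=(c_{ij})$ has $c_{ij}=-\fd(L_i,L_j)$ for $i\ne j$. Let $R(\gb)$ be the quiver Hecke algebra with parameters
\[ Q_{ij}(u,v)=(u-v)^{o(L_i,L_j)}(v-u)^{o(L_j,L_i)}\qquad(i\ne j). \]
We say that objects of $\cR_\gb$ have \textit{weight} $\gb$. We denote the convolution product by $\circ$ and the simple object of weight $\alpha_i$ by $L(i)$. The affinization $\wh M=M\ot\bk[[u]]$ of $M\in\cR$ is obtained by adding $u$ to each polynomial generator.

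The simple objects of $\cR$ form the crystal $B(\infty)$, with $\tilde f_iS=L(i)\hd S$ \cite{LV}. We use its functions $\varepsilon_i$ and $\varepsilon_i^*$, which are additive on simple convolution products. The intertwiners of \cite[Section 1]{KKK} give maps $R_{i,X}\colon\wh{L(i)}\circ X\to X\circ\wh{L(i)}$, which are natural and multiplicative in $X$. For a simple object $S$ of weight $\sum\gb_j\alpha_j$ we have
\begin{equation}\label{eq:eps}
R_{i,S}=u^{\gb_i-\varepsilon_i(S)}\rho ,
\end{equation}
where $\rho|_{u=0}$ has image $\tilde f_iS$. This is the formula $\widetilde\gL(L(i),S)=\varepsilon_i(S)$ of \cite{Strata}.

\begin{Thm}[\cite{KKK}, {\cite[Section 4]{PBW}}]
The functor $\cF$ is right exact and monoidal, and it extends to finitely generated modules over the completions of the $R(\gb)$. We have $\cF L(i)\cong L_i$, and $\cF\wh M\cong\wh{\cF M}$ as $\bk[[u]]$-modules. If $\mathsf C$ is of finite type, then $\cF$ is exact.
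\end{Thm}

Here the bimodule defining $\cF$ is built with the coordinate $z=e^u$. Its structure operators then depend only on differences of the variables, which gives the compatibility with affinizations. The coordinate $z=1+u$ of \cite{KKK,N} gives the same algebra of operators, so the two versions of $\cF_\gb$ differ by an automorphism of the completion of $R(\gb)$.

\subsection{Finite type}\label{SS:finite}

In this subsection $\mathsf C$ is of finite type. Let $\gL_i$ be its fundamental weights, and fix a reduced word $(i_1,\dots,i_\ell)$ of the longest element $w_0$. Consider the determinantial modules
\[ M_k=\mathsf M(s_{i_1}\cdots s_{i_k}\gL_{i_k},\gL_{i_k}),\qquad C_i=\mathsf M(w_0\gL_i,\gL_i). \]
Each $C_i$ is one of the $M_k$, and the other $\ell-|J|$ indices $k$ are called \textit{mutable}. A product of the $C_i$ is called a \textit{frozen monomial}.

\begin{Thm}\label{Thm:KLR}
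{\rm(i)} The $M_k$ are pairwise nonisomorphic commuting real simple modules. We have $\varepsilon_j^*(M_k)=\delta_{j,i_k}$ and $\varepsilon_j(C_i)=\delta_{j,i^*}$, where $\alpha_{i^*}=-w_0\alpha_i$. Each $C_i$ commutes with all simple modules.\\
{\rm(ii)} For mutable $k$, there is a simple module $M_k'$ with $\fd(M_j,M_k')=\delta_{jk}$ such that $[M_k][M_k']$ is a sum of two monomials in the $[M_j]$, $j\ne k$.\\
{\rm(iii)} For every simple $S$ there is a simple $S'$ such that $S'\circ S$ has a frozen monomial as a composition factor.\\
{\rm(iv)} Let $k$ be mutable and $i=i_k$. A Serre subcategory which contains $M_k$ and is an ideal for $\circ$ contains $C_i$ and the product of the $C_j$ with $c_{ij}=-1$.
\end{Thm}

\begin{proof}
For (i) and (ii) see \cite[Sections 10 and 11]{KKKO18} and \cite{Loc}. In (iii), $S$ belongs to the crystal of some cyclotomic quotient \cite{LV}. The operators $\tilde f_i$ take it to the lowest element of that crystal, which is a frozen monomial. In the same way, the ideal in (iv) contains $\mathsf M(w_0s_i\gL_i,\gL_i)$ and $C_i$. It then contains the stated product, by the identity \cite[Theorem 1.17]{FZ}
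\[ [\mathsf M(w_0\gL_i,s_i\gL_i)][\mathsf M(w_0s_i\gL_i,\gL_i)]=[C_i][\mathsf M(w_0s_i\gL_i,s_i\gL_i)]+\prod_{c_{ij}=-1}[C_j]. \qedhere \]
\end{proof}

Apply the theorem of Fujita and Naoi \cite[Theorem 6.1.3]{N} to each connected component of $\mathsf C$. This shows that a duality functor identifies $\cR$ with a window of rank $\ell$ over a tensor product of quantum affine algebras of untwisted $ADE$ types. (The algebra $R(\gb)$ is Morita equivalent to the tensor product of the algebras attached to the components, and the signs of the $Q_{ij}$ can be changed by rescaling generators.) By Remark \ref{Rem:prod}, \textit{the results of Section \ref{S:real} apply to $\cR$}.

The $M_k$ are prime, because $\sum_j\varepsilon_j^*(M_k)=1$. So they form a cluster of $\cR$. Let $b_k\in\Z^\ell$ be the difference of the two exponents in Theorem \ref{Thm:KLR} (ii). These vectors have weight zero, and they are linearly independent by \eqref{eq:width}. Counting ranks, we see that \textit{the $b_k$ span over $\Q$ the exponents of weight zero}. We denote by $A$ the product of the $M_k$ over all mutable $k$.

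\section{Faithful duality functors}\label{S:faithful}

\subsection{Criterion for faithfulness}

When $\mathsf C$ is of finite type, we put $Z_i=\cF(C_i)$.

\begin{Prop}\label{Prop:faithful}
The functor $\cF$ is faithful if and only if $\mathsf C$ is of finite type and all the $Z_i$ are nonzero. In that case $\cF$ sends simple modules to simple modules and preserves $\fd$.
\end{Prop}

\begin{proof}
Suppose that $\mathsf C$ is of finite type and all the $Z_i$ are nonzero. Then $\cF$ is exact, and it kills no simple module by Theorem \ref{Thm:KLR} (iii). Hence it is faithful.

Conversely, assume that $\cF$ is faithful. We do not yet know that it is exact. For a word $\nu=(j_1,\dots,j_n)$ of weight $\gb$, put
\[ S_\nu=\tilde f_{j_1}\cdots\tilde f_{j_n}\one,\quad T_\nu=L_{j_1}\hd(L_{j_2}\hd(\cdots\hd L_{j_n})),\quad N_\nu=L(j_n)\circ\cdots\circ L(j_1). \]
We claim that there is an embedding $\iota\colon S_\nu\to N_\nu$ such that $\cF\iota$ has image $T_\nu$, and that
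\begin{equation}\label{eq:Leps}
\gL(L_i,T_\nu)=\sum_k\gL(L_i,L_{j_k})-2\big(\gb_i-\varepsilon_i(S_\nu)\big)\qquad(i\in J).
\end{equation}
Suppose that $\iota$ has been constructed for $\nu$. Write $R_{i,S_\nu}=u^s\rho$ as in \eqref{eq:eps}. By naturality,
\[ \cF(R_{i,N_\nu})(1\ot\cF\iota)=u^s(\cF\iota\ot1)\cF\rho . \]
So $\cF(R_{i,N_\nu})$ restricts to $u^s\bar\rho$ for some map $\bar\rho\colon\wh L_i\ot T_\nu\to T_\nu\ot\wh L_i$. Faithfulness shows that $\bar\rho$ and all the $\cF(R_{i,L(j)})$ are nonzero at $u=0$. Thus $\cF(R_{i,N_\nu})$ is a composite of renormalized $R$-matrices, and \eqref{eq:Leps} follows from Theorem \ref{Thm:R} (iv). Moreover, $\bar\rho|_{u=0}$ has image $L_i\hd T_\nu$. By right exactness, this is the image under $\cF$ of the embedding $\tilde f_iS_\nu\to S_\nu\circ L(i)\to N_\nu\circ L(i)$. The claim follows by induction.

Order $J$. To each simple $S$ attach the word $\nu(S)$ which begins with the least $i$ such that $\varepsilon_i(S)>0$ and continues with $\nu(\tilde e_iS)$. By \eqref{eq:Leps}, the weight of $S$ and the module $T_{\nu(S)}$ determine this first letter $i$. They then determine $T_{\nu(\tilde e_iS)}$, since $L_i\hd-$ is injective. Hence $S\mapsto T_{\nu(S)}$ is injective in each weight.

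All the $T_\nu$ lie in one window, and the coordinates of $\pi(T_\nu)$ are bounded by a linear function of $n$. So the number of elements of $B(\infty)$ of height at most $n$ is bounded by a polynomial in $n$. By the PBW theorem there are only finitely many positive roots, that is, $\mathsf C$ is of finite type. Now $\cF$ is exact, so $\cF S_\nu\cong T_\nu$ is simple. Finally, $\cF$ sends renormalized $R$-matrices to maps which are nonzero at $u=0$, and so it preserves $\fd$.
\end{proof}

\subsection{Image of the cluster under the functor}

In this subsection $\cF$ is faithful. For $\gamma\in\Z^\ell$ we put $\cF\gamma=\sum\gamma_k\pi(\cF M_k)\in\cP$.

\begin{Lem}\label{Lem:image}
{\rm(i)} If a real simple module $P$ commutes with all the $\cF M_k$ and all the $\cF M_k'$, then it commutes with $\cF S$ for every simple $S$.\\
{\rm(ii)} For a frozen monomial $C$, every object of $\cC_{\bD,\gb}$ is $\cF C$-homogeneous, of a degree depending only on $\gb$.\\
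{\rm(iii)} Let $X\in\cC_{\bD,\gb}$ and $n\gg0$. Then $\cF A^n\ot X\ot\cF A^n$ is a direct sum of isotypic modules whose composition factors have the form $\cF(M^a)$.\\
{\rm(iv)} The functor $\cF\colon\langle M^a\rangle\to\langle\cF(M^a)\rangle$ is restriction along the map $\kappa\colon\cO_{\cF(M^a)}\to\bS_a\cong\cO_{M^a}$ attached to the family $\{\cF M_k\}$.\\
The analogs of {\rm(ii)} and {\rm(iii)} hold in $\cR_\gb$.
\end{Lem}

\begin{proof}
Let $P$ be a real simple module commuting with all the $\cF M_k$. As in \eqref{eq:width}, $2\fd(P,\cF S)$ is the maximum of $\omega(\pi(P),\cF(\gamma-\gamma'))$ over the exponents $\gamma,\gamma'$ of $[S]$. In particular,
\begin{equation}\label{eq:b}
|\omega(\pi(P),\cF b_k)|=2\fd(P,\cF M_k').
\end{equation}
Each $\gamma-\gamma'$ is a rational combination of the $b_k$, so (i) follows. Assertion (ii) follows from Lemma \ref{Lem:val} (i), since each $L_i$ commutes with $\cF C$.

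For $m\gg0$, the composition factors of $\cF A^m\ot X$ are images of monomials of a single weight. By \eqref{eq:b} with $P=\cF M_j$, these are distinguished by the functions $\gL(\cF M_j,-)$ with $j$ mutable. So (iii) follows from Lemma \ref{Lem:split} (ii).

The functor in (iv) is exact and preserves lengths, so it is restriction along a ring homomorphism. By Proposition \ref{Prop:self}, $\cO_{M^a}\cong\bS_a$ acts faithfully on $\wh M^a$. Since $\cF$ commutes with affinization, the homomorphism is \eqref{eq:kappa}. The last statement is the special case of the duality functor in Subsection \ref{SS:finite}.
\end{proof}

\begin{Lem}\label{Lem:prime}
{\rm(i)} If the $\pi(Z_i)$ are linearly independent, then so are the $\pi(\cF M_k)$, and $\cF$ is injective on isomorphism classes of simple modules.\\
{\rm(ii)} If the $Z_i$ are pairwise nonisomorphic primes, then so are the $\cF M_k$.
\end{Lem}

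\begin{proof}
(i) Suppose that $\cF(M^a)\cong\cF(M^b)$. For mutable $k$ we have $a_k=\fd(\cF(M^a),\cF M_k')=b_k$. The hypothesis then gives $a=b$, which proves the first assertion. Now suppose that $\cF S\cong\cF S'$, and let $P$ be a high power of $M_1\circ\cdots\circ M_\ell$. Then $P\hd S$ and $P\hd S'$ are monomials with the same image $\cF P\hd\cF S$. So they are isomorphic, and $S\cong S'$.

(ii) The $\pi(Z_i)$ are linearly independent by Proposition \ref{Prop:cluster}. By (i), the $\cF M_k$ are nontrivial and pairwise nonisomorphic. Let $k$ be mutable. Since $\sum_j\fd(\cF M_k,\cF M_j')=1$, it suffices to show that no prime factor $P$ of $\cF M_k$ commutes with all the $\cF M_j'$.

Suppose that one does. Then $P$ commutes with every $\cF S$ by Lemma \ref{Lem:image} (i). By Lemma \ref{Lem:val} (i), the simple modules $S$ such that $P$ is a tensor factor of $\cF S$ generate a Serre subcategory which is an ideal. Put $i=i_k$. By Theorem \ref{Thm:KLR} (iv), $P$ is a factor of $Z_i$ and also of a product of modules $Z_j$ with $j\ne i$. This contradicts the hypothesis.
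\end{proof}

\section{Criteria for equivalence}

\subsection{Main theorem and corollary}\label{SS:main}

We say that $\cC_\bD$ is \textit{closed under tensor factors} if, for simple $M,N\in\cC$, the condition $M\ot N\in\cC_\bD$ implies $M,N\in\cC_\bD$. The proof of the following proposition occupies the next subsection.

\begin{Prop}\label{Prop:key}
Assume that $\cF$ is faithful.\\
{\rm(i)} If the $\pi(Z_i)$ are linearly independent, then $\cF$ is fully faithful and its essential image is closed under subquotients.\\
{\rm(ii)} If the $Z_i$ are pairwise nonisomorphic primes, then every object of $\cC_{\bD,\gb}$ lies in the essential image of $\cF_\gb$.\\
{\rm(iii)} Under the hypothesis of {\rm(ii)}, we have $\cC_\bD=\bigoplus_\gb\cC_{\bD,\gb}$ if and only if $\cC_\bD$ is closed under tensor factors.
\end{Prop}

\begin{Thm}\label{Thm}
Let $\bD=\{L_i\}_{i\in J}$ be any finite family of real simple modules over a quantum affine algebra of any type.
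\begin{enumerate}
\item[(i)] $\cF$ is faithful if and only if $\mathsf C$ is of finite type and all the $Z_i$ are nonzero. The $Z_i$ are then real simple.
\item[(ii)] $\cF$ is fully faithful if and only if the condition in {\rm(i)} holds and the $\pi(Z_i)$ are linearly independent. Its essential image is then closed under subquotients.
\item[(iii)] $\cF_\gb\colon\cR_\gb\to\cC_{\bD,\gb}$ is an equivalence for every $\gb$ if and only if $\mathsf C$ is of finite type and the $Z_i$ are pairwise nonisomorphic prime modules.
\item[(iv)] $\cF\colon\cR\to\cC_\bD$ is an equivalence of monoidal categories if and only if the condition in {\rm(iii)} holds and $\cC_\bD$ is closed under tensor factors. If the $\pi(L_i)$ are linearly independent modulo $\cQ$, the condition in {\rm(iii)} alone suffices.
\end{enumerate}
\end{Thm}

\begin{proof}
Part (i) follows from Proposition \ref{Prop:faithful}. A linear relation among the $\pi(Z_i)$ gives two distinct frozen monomials with isomorphic images. Together with Proposition \ref{Prop:key} (i), this proves (ii).

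The condition in (iii) implies the one in (ii) by Proposition \ref{Prop:cluster}, so it is sufficient by Proposition \ref{Prop:key} (ii). Conversely, suppose that every $\cF_\gb$ is an equivalence. Then $\cF$ is faithful, and the maps $\kappa$ in Lemma \ref{Lem:image} (iv) are isomorphisms. In particular $\cO_{Z_i}\cong\bk[[u]]$, so $Z_i$ is prime by Proposition \ref{Prop:self}. Suppose that $Z_i\cong Z_j$ with $i\ne j$. Then the image of $\kappa\colon\cO_{Z_i\ot Z_j}\to\bk[[u,u']]$ consists of symmetric series, which is a contradiction.

The equivalence in (iv) now follows from Proposition \ref{Prop:key} (iii). For the last assertion, note that a simple object of $\cC_{\bD,\gb}$ has $\ell$-highest weight congruent to $\sum\gb_i\pi(L_i)$ modulo $\cQ$. If the $\pi(L_i)$ are independent modulo $\cQ$, then Lemma \ref{Lem:split} (i) shows that there are no extensions between different $\cC_{\bD,\gb}$.
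\end{proof}

The datum $\bD$ is called \textit{strong} \cite{PBW} if $\mathsf C$ is of finite type, $\fd(L_i,\sD^kL_i)=\delta_{|k|,1}$, and $\fd(L_i,\sD^kL_j)=0$ for $i\ne j$ and $k\ne0$. The data attached to $Q$-data are strong, so the following corollary contains the main theorem of \cite{N}.

\begin{Cor}\label{Cor}
For a strong duality datum, $\cF\colon\cR\to\cC_\bD$ is an equivalence.
\end{Cor}

\begin{proof}
By \cite[Section 4]{PBW}, $\cF$ is faithful, $\gL^\infty(L_i,L_j)=-c_{ij}$, and $\fd(\sD L_j,\cF S)=\varepsilon_j(S)$ for simple $S$. So the $\pi(L_i)$ are linearly independent modulo $\cQ$, and $\fd(\sD L_j,Z_i)=\delta_{j,i^*}$. In particular the $Z_i$ are nontrivial and pairwise nonisomorphic.

Suppose that $Z_i\cong B\ot B'$. One of the factors, say $B$, commutes with all the $\sD L_j$. It then commutes with $\sD Z_i$, and hence with $\sD B$. So $B\ot\sD B$ is simple, and $B\cong\one$. Thus $Z_i$ is prime, and Theorem \ref{Thm} (iv) applies.
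\end{proof}

\begin{Rem}
The four conditions of the theorem are distinct, and none of them forces $\bD$ to be strong. Let $\mathfrak g=\wh{\mathfrak{sl}}_2$, and let $W_k$ denote a Kirillov--Reshetikhin module of dimension $k+1$. It is real and prime.
\begin{itemize}
\item The datum $\{W_1,\sD W_1\}$ satisfies (i) but not (ii), because one of the $Z_i$ is trivial.
\item The datum $\{W_1\ot W_1\}$ satisfies (ii) but not (iii).
\item The datum $\{W_2\}$ satisfies (iii) but not (iv). Indeed, for a suitable spectral parameter, $W_1\ot\sD W_1$ has composition factors $\one$ and $W_2$.
\item The datum $\{W_3\}$ satisfies (iv), because $\pi(W_3)\notin\cQ$, but it is not strong.
\end{itemize}
For $k\ge2$, the two modules $W_k$ on the left of a $T$-system form a datum of type $A_2$ which is not strong. It satisfies (iii), because the $Z_i$ are $W_{k-1}$ and $W_{k+1}$.
\end{Rem}

\subsection{Proof of Proposition \ref{Prop:key}}\label{SS:proof}

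In each part, $n$ is a large integer. By Theorem \ref{Thm:KLR} (iii) we may choose a simple module $A'$ and a frozen monomial $C$ which is a subquotient of $A'\circ A^n$. Since $K(\cR)$ is commutative, $C$ is also a subquotient of $A^n\circ A'$. The modules $C$ and $A^n$ have no common prime factor.

\medskip\noindent\textit{Proof of} (i). Let $X\in\cR$. Call a submodule of $\cF X$ \textit{liftable} if it is the image of a subobject of $X$. It suffices to show that every submodule is liftable. Indeed, the graph of a map $\cF X\to\cF X'$ then lifts to a subobject of $X\oplus X'$. That subobject projects isomorphically onto $X$, because $\cF$ is exact and faithful. So $\cF$ is full.

By Lemma \ref{Lem:prime} (i), we may assume that $X\in\cR_\gb$. Let $N\subseteq\cF X$ be a submodule. By Lemma \ref{Lem:image} (iii), $A^n\circ X\circ A^n$ is a direct sum of objects of the categories $\langle M^a\rangle$. The modules $\cF(M^a)$ are pairwise nonisomorphic and the maps $\kappa$ are surjective, by Lemma \ref{Lem:prime} (i). So by Lemma \ref{Lem:image} (iv), every submodule of $\cF(A^n\circ X\circ A^n)$ is liftable. In particular, $\cF A^n\ot N\ot\cF A^n$ is liftable.

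It remains to remove the outer factors. By symmetry it is enough to show, for any $X\in\cR_\gb$ and $N\subseteq\cF X$, that $N$ is liftable if $\cF A^n\ot N$ is. Write $C=W/W'$ with $W'\subseteq W\subseteq A'\circ A^n$. Then
\[ \cF W\ot N=(\cF W\ot\cF X)\cap(\cF A'\ot\cF A^n\ot N) \]
is liftable. Hence so is its image $\cF C\ot N$ in $\cF(C\circ X)$. By Lemma \ref{Lem:cancel}, the corresponding subobject of $C\circ X$ has the form $C\circ X'$ with $X'\subseteq X$. Therefore $N=\cF X'$. \qed

\medskip\noindent\textit{Proof of} (ii). The hypothesis of (i) holds by Proposition \ref{Prop:cluster}. By Lemma \ref{Lem:prime} (ii) and Proposition \ref{Prop:self}, the maps $\kappa$ in Lemma \ref{Lem:image} (iv) are isomorphisms. So for $X\in\cC_{\bD,\gb}$, Lemma \ref{Lem:image} (iii) shows that $\cF A^n\ot X\ot\cF A^n$ lies in the essential image.

As before, it is enough to remove one factor. Assume that $X\in\cC_{\bD,\gb}$ and $\cF A^n\ot X\cong\cF Z$. Then $\cF C\ot X$ is a subquotient of $\cF(A'\circ Z)$, so by (i) it is isomorphic to $\cF Y$ for some $Y$. Since $\cF$ is injective on simple modules, the composition factors of $Y$ have the form $C\circ S$ with $S\in\cR_\gb$. For the same reason, $Z$ has a single weight. We have
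\[ \cF(A^n\circ Y)\cong\cF A^n\ot\cF C\ot X\cong\cF(C\circ Z), \]
and hence $A^n\circ Y\cong C\circ Z$ by (i).

Apply Lemma \ref{Lem:descent} in the rigid category containing $\cR$. It gives $Y\cong C\ot X_0$, where the composition factors of $X_0$ belong to $\cR_\gb$. As $\cR$ is a Serre subcategory of that category, $X_0\in\cR_\gb$. Now $\cF C\ot X\cong\cF C\ot\cF X_0$. By Lemmas \ref{Lem:image} (ii) and \ref{Lem:cancel}, we conclude that $X\cong\cF X_0$. \qed

\medskip\noindent\textit{Proof of} (iii). Choose a window $\cW$ containing $\cC_\bD$, and a window $\cW'$ containing $\cW$ and $\sD\cW$. By Lemma \ref{Lem:prime} (ii), the modules $P_k=\cF M_k$ ($k\le\ell$) extend to a cluster $P_1,\dots,P_r$ of $\cW$. This extends in turn to a cluster $P_1,\dots,P_{r'}$ of $\cW'$. We use the vectors $y_k$ of the latter cluster. The module $P_k'$ of Proposition \ref{Prop:exchange} exists for every $k\le r$. Indices $k>\ell$ are counted as nonmutable.

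Let $\Gamma=\Z^\ell\subseteq\Z^{r'}$, and let $\Gamma_0\subseteq\Gamma$ be the sublattice of exponents of weight zero. For mutable $j$, the class $[\cF M_j']$ has a pole along $x_j$. So $b_j$ is a multiple of $y_j$ by Proposition \ref{Prop:exchange} (i). Hence the $y_j$ with $j$ mutable lie in $\Gamma_0$ and span it over $\Q$. By \eqref{eq:width} and Lemma \ref{Lem:image} (i), \textit{every nonmutable $P_k$ commutes with all simple objects of $\cC_\bD$}.

We shall show that each of the two conditions in (iii) is equivalent to the following finite condition:
\begin{equation}\label{eq:finite}
y_k\notin\Gamma\quad\text{for every nonmutable }k\le r .
\end{equation}

Suppose that \eqref{eq:finite} fails for $k$. Then $P_k\ot P_k'\in\cC_\bD$. On the other hand $P_k'\notin\cC_\bD$, since it does not commute with $P_k$. So $\cC_\bD$ is not closed under tensor factors. Moreover $y_k\notin\Gamma_0$, since the $y_j$ are linearly independent. So $P_k\ot P_k'$ is a nonsplit extension of simple modules of different weights, and $\cC_\bD\ne\bigoplus_\gb\cC_{\bD,\gb}$.

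Now assume \eqref{eq:finite}. Let $M$ and $N$ be simple with $M\ot N\in\cC_\bD$. Both lie in $\cW$, so their classes involve only $x_1,\dots,x_r$. By positivity, any two exponents of $[M]$ differ by an element of $\Gamma$, and likewise for $[N]$. By Proposition \ref{Prop:exchange} (i) and \eqref{eq:finite}, neither class has a pole along a nonmutable variable. Their product involves only $x_1,\dots,x_\ell$, so the same is true of each of them. Hence $[\cF A^n][M]$ is a polynomial in $x_1,\dots,x_\ell$ for $n\gg0$, and $\cF A^n\ot M\in\cC_\bD$. It follows that $\cF C\ot M\in\cC_\bD$. The classes $[\cF A^n]$ and $[\cF C]$ are coprime in the polynomial ring $K(\cC_\bD)\cong K(\cR)$, so $[M]\in K(\cC_\bD)$. The same argument applies to $N$. Thus $\cC_\bD$ is closed under tensor factors.

Finally, still assuming \eqref{eq:finite}, suppose that $\xi\colon0\to T\to X\to S\to0$ is nonsplit, where $S$ and $T$ are simple objects of $\cC_\bD$ of different weights. Let $\delta\in\Gamma\setminus\Gamma_0$ be the difference between an exponent of $[S]$ and an exponent of $[T]$. By Lemma \ref{Lem:split} (i), $\delta\in\cQ$. So \eqref{eq:width} gives
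\[ \gL(P_j,S)-\gL(P_j,T)=2\langle\pi_j,\delta\rangle\qquad\text{for nonmutable }j . \]
The vector $\delta-\sum_{j\text{ mutable}}\langle\pi_j,\delta\rangle y_j$ is a nonzero element of $\cP_\cW$. By unimodularity, $\langle\pi_k,\delta\rangle\ne0$ for some nonmutable $k\le r$. By \eqref{eq:sym}, we may assume that this number is negative. Then $P_k\ot\xi$ splits by Lemma \ref{Lem:split} (i). As $\xi$ itself does not split, we obtain a nonzero map $S\to\bar\cE_{P_k}\ot T$.

Let $j\ne k$ be nonmutable. By \eqref{eq:E}, we have $\gL(P_j,S)\le\gL(P_j,T)$. On the other hand, the image of the adjoint map $S\ot\sD T\to\bar\cE_{P_k}$ contains a simple submodule $Y$. By Lemma \ref{Lem:coprime},
\[ 0=\gL(P_j,Y)\le\gL(P_j,S)+\gL(P_j,\sD T)=\gL(P_j,S)-\gL(P_j,T). \]
Hence $\langle\pi_j,\delta\rangle=0$. Therefore
\[ \delta=\langle\pi_k,\delta\rangle y_k+\sum_{j\text{ mutable}}\langle\pi_j,\delta\rangle y_j . \]
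This forces $y_k\in\Gamma$, contrary to \eqref{eq:finite}. So there are no extensions between simple objects of different weights, and $\cC_\bD=\bigoplus_\gb\cC_{\bD,\gb}$. \qed

\begin{thebibliography}{KKKO18}

\bibitem[CGY]{CGY} P.~Cao, Y.~Gyoda and T.~Yurikusa, \emph{Bongartz completion via $c$-vectors}, Int. Math. Res. Not. (2023).

\bibitem[CMY]{CMY} V.~Chari, A.~Moura and C.~Young, \emph{Prime representations from a homological perspective}, Math. Z. \textbf{274} (2013); arXiv:1112.6376.

\bibitem[Da]{Da} I.~Damiani, \emph{From the Drinfeld realization to the Drinfeld--Jimbo presentation of affine quantum algebras: injectivity}, Publ. Res. Inst. Math. Sci. \textbf{51} (2015).

\bibitem[FZ]{FZ} S.~Fomin and A.~Zelevinsky, \emph{Double Bruhat cells and total positivity}, J. Amer. Math. Soc. \textbf{12} (1999).

\bibitem[FR]{FR} E.~Frenkel and N.~Reshetikhin, \emph{The $q$-characters of representations of quantum affine algebras and deformations of $\mathcal W$-algebras}, Contemp. Math. \textbf{248} (1999).

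\bibitem[F1]{F1} R.~Fujita, \emph{Affine highest weight categories and quantum affine Schur--Weyl duality of Dynkin quiver types}, Represent. Theory \textbf{26} (2022); arXiv:1710.11288.

\bibitem[F2]{F2} R.~Fujita, \emph{Geometric realization of Dynkin quiver type quantum affine Schur--Weyl duality}, Int. Math. Res. Not. (2020).

\bibitem[GLS]{GLS} C.~Geiss, B.~Leclerc and J.~Schr\"oer, \emph{Factorial cluster algebras}, Doc. Math. \textbf{18} (2013).

\bibitem[H]{H} D.~Hernandez, \emph{Kirillov--Reshetikhin conjecture: the general case}, Int. Math. Res. Not. (2010).

\bibitem[HL]{HL} D.~Hernandez and B.~Leclerc, \emph{Quantum Grothendieck rings and derived Hall algebras}, J. Reine Angew. Math. \textbf{701} (2015).

\bibitem[KKK]{KKK} S.-J.~Kang, M.~Kashiwara and M.~Kim, \emph{Symmetric quiver Hecke algebras and $R$-matrices of quantum affine algebras}, Invent. Math. \textbf{211} (2018).

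\bibitem[KKKO15]{KKKO15} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Simplicity of heads and socles of tensor products}, Compos. Math. \textbf{151} (2015).

\bibitem[KKKO18]{KKKO18} S.-J.~Kang, M.~Kashiwara, M.~Kim and S.-j.~Oh, \emph{Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. \textbf{31} (2018); arXiv:1801.05145.

\bibitem[Kas]{Kas} M.~Kashiwara, \emph{On level-zero representations of quantized affine algebras}, Duke Math. J. \textbf{112} (2002).

\bibitem[KK]{KK} M.~Kashiwara and M.~Kim, \emph{Laurent phenomenon and simple modules of quiver Hecke algebras}, Compos. Math. \textbf{155} (2019); arXiv:1811.02237.

\bibitem[KKOP18]{Strata} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categories associated with strata of flag manifolds}, Adv. Math. \textbf{328} (2018); arXiv:1708.04428.

\bibitem[KKOP20]{KKOP20} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Monoidal categorification and quantum affine algebras}, Compos. Math. \textbf{156} (2020); arXiv:1910.08307.

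\bibitem[KKOP21]{Loc} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{Localizations for quiver Hecke algebras}, Pure Appl. Math. Q. \textbf{17} (2021); arXiv:1901.09319.

\bibitem[KKOP24]{PBW} M.~Kashiwara, M.~Kim, S.-j.~Oh and E.~Park, \emph{PBW theory for quantum affine algebras}, J. Eur. Math. Soc. \textbf{26} (2024); arXiv:2011.14253.

\bibitem[KL]{KL} M.~Khovanov and A.~Lauda, \emph{A diagrammatic approach to categorification of quantum groups I}, Represent. Theory \textbf{13} (2009).

\bibitem[LV]{LV} A.~Lauda and M.~Vazirani, \emph{Crystals from categorified quantum groups}, Adv. Math. \textbf{228} (2011).

\bibitem[N]{N} K.~Naoi, \emph{Equivalence between module categories over quiver Hecke algebras and Hernandez--Leclerc's categories in general types}, Adv. Math. \textbf{389} (2021); arXiv:2101.03573.

\bibitem[R]{R} R.~Rouquier, \emph{2-Kac--Moody algebras}, arXiv:0812.5023.

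\bibitem[Sa]{Sa} H.~Sakamoto, \emph{Monoidal analog of cluster-tilting theory and monoidal reachability of acyclic cluster algebras}, arXiv:2611.34918.

\end{thebibliography}

\end{document}
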